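\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\Gr}{\mathbf G_{n,m}}
\newcommand{\n}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Mean curvature flow via supersolutions]
{Mean curvature flow of higher codimension via positive supersolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the interior curvature estimates of Xin and
Yang for mean curvature flow of higher codimension, and of their
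theorem that entire graphs of slope less than $2$ remain such graphs.
Both follow from direct comparisons with a bounded supersolution of
the heat equation.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns interior estimates for an $n$-dimensional
submanifold moving by mean curvature in $\R^{n+m}$. For hypersurfaces
such estimates are due to Ecker--Huisken \cite{E-H1}, \cite{E-H2}.

In higher codimension Wang \cite{W2} treated graphs of small slope,
and Xin \cite{X} treated flows with Gauss image in a convex ball.
Xin--Yang \cite{X-Y2} then proved that slope less than $2$ is
preserved, and estimated the second fundamental form $B$ and its
derivatives by means of a convex function $h$ of the Gauss map. Their
proofs combine the Hessian estimates of \cite{X-Y1} with the cut-off
computations of \cite{E-H2}. Later Qiu--Xin \cite{Q-X} gave curvature
estimates for slopes bounded by a constant below $3$, using
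Jost--Xin--Yang \cite{J-X-Y} and a cut-off computation of the same
type.

We reprove the three principal results of \cite{X-Y2}, keeping their
numbers: Theorem \ref{t1}, Theorem \ref{t2} and Theorem \ref{t3}. The
hypothesis on $h$ says that $u=h^{-1/2}$ is a supersolution of a linear
equation of which $|B|$ is a subsolution. The curvature estimate
follows by touching $|B|$ from above with a quadratic polynomial in $u$
times one weight, and using the product rule once. The same weight
handles all derivatives of $B$ on a fixed domain. For graphs we take
$u=\sqrt w-\frac7{10}$, where $w$ is the reciprocal of the slope. A
Taylor expansion and elementary inequalities then replace the Hessian
computation and the radial compensation technique of \cite{X-Y1}, and a
single linear comparison replaces both confinement lemmas of
\cite{X-Y2}.

Sections 2--5 quote only the standard evolution formulas and the matrix
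inequality of Li--Li, which \cite{X-Y2} also relies on. Section 6 has no
counterpart in \cite{X-Y2}. It justifies a point taken for granted there
in the proof of Theorem \ref{t1}, namely that the auxiliary function
stays defined along the flow. For this point alone we use Huisken's
monotonicity formula and pseudolocality for almost flat graphs.

\section{The height function on Grassmannian manifolds}

Let $\Gr$ be the manifold of oriented $n$-planes in $\R^{n+m}$, regarded
as unit $n$-vectors, and let $g$ be its canonical metric. Put
$P_0=\R^n\times\{0\}$ and
$$w(P)=\langle P,P_0\rangle,\qquad v=w^{-1}\quad\text{where }w>0.$$
In this section we assume $m\ge n$, with $1\le i,j,k\le n$ and
$1\le\alpha\le m$.

If $w(P)>0$, then $P_0$ is a graph over $P$. The singular value
decomposition gives an oriented orthonormal basis $e_i$ of $P$, an
orthonormal basis $\nu_\alpha$ of $P^\perp$, and $\la_i\ge0$ with
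$$P_0=w(P)\bigwedge_i(e_i+\la_i\nu_i),\qquad
v(P)^2=\prod_i(1+\la_i^2).$$
For an $n\times m$ matrix $X$ let $P_X$ be spanned by the vectors
$e_i+\sum_\alpha X_{i\alpha}\nu_\alpha$. In this chart
$g=|dX|^2+O(|X|^2)$, so Hessians at $P$ are ordinary second derivatives.
Denote by $S$ and $A$ the symmetric and skew parts of the square block
$(X_{ij})$, and by $N$ the remaining columns of $X$.

\begin{lem}\label{l21}
If $w(P)>0$ and $\log v(P)\le1$, then at $P$
$$-\Hess(\sqrt w)(X,X)\ge\frac{\sqrt w}2
\Big[(2-v)|A|^2+(1-\log v)\big(|X|^2-|A|^2\big)\Big].$$
\end{lem}

\begin{proof}
We have
$$w(P_X)=w(P)\det(\delta_{ij}+X_{ij}\la_j)\det(I+XX^T)^{-1/2}.$$
From $\log\det(I+Y)=\tr Y-\frac12\tr Y^2+O(|Y|^3)$ we get
$$\log\frac{w(P_X)}{w(P)}=\sum_i\la_iX_{ii}
-\frac12\Big(|X|^2+\sum_{i,j}\la_i\la_jX_{ij}X_{ji}\Big)+O(|X|^3).$$
Since $X_{ij}X_{ji}=S_{ij}^2-A_{ij}^2$, the quantity
$-2w^{-1/2}\Hess(\sqrt w)(X,X)$ equals
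\begin{equation}\label{Q}
|N|^2+\sum_{i\ne j}(1-\la_i\la_j)A_{ij}^2
+\sum_{i,j}(1+\la_i\la_j)S_{ij}^2
-\frac12\Big(\sum_i\la_iS_{ii}\Big)^2.
\end{equation}
For $i\ne j$ we have
$(1+\la_i\la_j)^2\le(1+\la_i^2)(1+\la_j^2)\le v^2$, so the second term is
at least $(2-v)|A|^2$. By the Cauchy--Schwarz inequality and
$\frac s{1+s}\le\log(1+s)$,
$$\frac12\Big(\sum_i\la_iS_{ii}\Big)^2
\le\frac12\sum_j\frac{\la_j^2}{1+\la_j^2}\sum_i(1+\la_i^2)S_{ii}^2
\le\log v\sum_i(1+\la_i^2)S_{ii}^2.$$
So the last two terms of \eqref{Q} add up to at least
$(1-\log v)|S|^2$. Finally $|X|^2-|A|^2=|S|^2+|N|^2$ and $\log v\ge0$.
\end{proof}

The identity \eqref{Q} is known in equivalent forms; see \cite{W2} and
\cite{X-Y1}.

\section{Evolution equations}

Let $M$ be an oriented $n$-manifold without boundary, and let
$F:M\times[0,T]\to\R^{n+m}$ be a smooth family of immersions with
$\frac{d}{dt}F=H$. Write $M_t=F(M,t)$ and
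$$L=\frac d{dt}-\Delta,$$
so that $LF=0$. In orthonormal frames put
$b_{\alpha ij}=\langle B(e_i,e_j),\nu_\alpha\rangle$ and
$B^\alpha=(b_{\alpha ij})$. The evolution equation of $|B|^2$ is
(\cite[(2.2)]{W2})
$$L|B|^2=-2|\n B|^2+2\sum_{\alpha,\beta}
\Big(\big|[B^\alpha,B^\beta]\big|^2+\langle B^\alpha,B^\beta\rangle^2\Big).$$
For any symmetric matrices $B^\alpha$ the sum is at most
$\frac32(\sum|B^\alpha|^2)^2$, by \cite[Theorem 1]{L-L}. As
$|\n|B||\le|\n B|$, it follows that
\begin{equation}\label{B}
L|B|\le\tfrac32|B|^3\qquad\text{where }B\ne0.
\end{equation}
For the derivatives one has (see \cite{A-B}, \cite[\S2]{S-S})
\begin{equation}\label{dB}
L|\n^lB|^2\le-2|\n^{l+1}B|^2
+C(n,l)\sum_{a+b+c=l}|\n^aB||\n^bB||\n^cB||\n^lB|.
\end{equation}

The Gauss map $\gamma$ solves the harmonic map heat flow \cite{W1}.
Thus, for a smooth function $\psi$ on an open subset of $\Gr$,
\begin{equation}\label{G}
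L(\psi\circ\gamma)=-\sum_k\Hess(\psi)(X^k,X^k).
\end{equation}
Here $X^k=\gamma_*e_k$ has entries $X^k_{i\alpha}=b_{\alpha ik}$, and
$\sum_k|X^k|^2=|B|^2$. We abbreviate $w\circ\gamma$ and $v\circ\gamma$
to $w$ and $v$.

The next lemma reaches slightly past $v=2$. That the symmetry of $B$
allows this was discovered in \cite{J-X-Y}. For the small gain needed
here one square is enough.

\begin{lem}\label{l31}
Wherever $w\ge\frac{49}{100}$, the function $u=\sqrt w-\frac7{10}$
satisfies
\begin{equation}\label{super}
Lu\ge\tfrac32|B|^2u.
\end{equation}
\end{lem}

\begin{proof}
Enlarging the ambient space, we may assume $m\ge n$ and use the frames
of Section 2. Since $b_{ijk}=b_{ikj}$,
$$0\le\sum(b_{ijk}+b_{jki}+b_{kij})^2
=3\sum b_{ijk}^2+6\sum b_{ijk}b_{jik}.$$
Hence the skew parts $A^k$ of the $X^k$ satisfy
$$\sum_k|A^k|^2=\tfrac12\sum\big(b_{ijk}^2-b_{ijk}b_{jik}\big)
\le\tfrac34|B|^2.$$
Put $y=\sqrt w\in[\frac7{10},1]$. We have $2-v\le1-\log v$ and
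$\log v\le2(y^{-1}-1)<1$. So \eqref{G} and Lemma \ref{l21} give
$$Ly\ge\frac y2\Big[\frac34(2-v)+\frac14(1-\log v)\Big]|B|^2
\ge\frac18\big(9y-2-3y^{-1}\big)|B|^2.$$
As $y+y^{-1}\le\frac{149}{70}<\frac{32}{15}$, the last parenthesis is at
least $12(y-\frac7{10})$.
\end{proof}

\section{Confinable properties}

For a smooth function $r\ge0$ of position and time, set
$$\ol M_{t,R}=\{p\in M_t:r\le R^2\},\qquad
D_R=\{r\le R^2\}\subset M\times[0,T].$$
As in \cite{X-Y2}, where maxima over these sets are taken, the sets
$D_R$ are assumed compact. For the next theorem this refers to
$r=|F|^2+2nt$; that is, $F$ is a proper map. No bound on the curvature
is assumed.

The slope of the graph of $f:\R^n\to\R^m$ is
$\Delta_f=\det(I+Df^TDf)^{1/2}$. It coincides with $v$.

\begin{thm}\label{t1}
Let $M_0$ be the entire graph of a map $f_0$ with $\Delta_{f_0}<2$. Then
each $M_t$ is the entire graph of a map $f_t$ with $\Delta_{f_t}<2$. If
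in addition $(2-\Delta_{f_0})^{-1}\le C_0(1+|x|^2)^a$ with $C_0,a>0$,
then
$$(2-\Delta_{f_t})^{-1}\le2C_0(1+|x|^2+2nt)^a.$$
\end{thm}

We begin with two standard observations. For $q\in\R^{n+m}$ the proper
function $|F-q|^2+2nt$ is annihilated by $L$, so its minimum over $M$ is
nondecreasing. Therefore
\begin{equation}\label{dist}
\operatorname{dist}(q,M_s)\le\sqrt{2n(t-s)}
\qquad\text{for }q\in M_t,\ s\le t.
\end{equation}
Let $x$ be the $\R^n$-component of $F$. By \eqref{dist} with $s=0$, the
map $x$ is proper on $M\times[0,T]$. Hence $x(\cdot,t)$ has degree one
for all $t$. Its Jacobian is $w$, and so
\begin{equation}\label{graph}
\text{$M_t$ is a graph over any open set above which $w>0$.}
\end{equation}
In this section and in Section 6 we use $r=|x|^2+2nt$. It is proper, and
$$0\le Lr=2n-2|\n x|^2\le2n,\qquad|\n r|^2\le4r.$$

\begin{lem}\label{l41}
If $M_0$ is an entire graph with $\Delta_{f_0}<2$, then
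$w>\frac{49}{100}$ on $M\times[0,T]$.
\end{lem}

This is the point mentioned in the Introduction. We postpone it to
Section 6.

\begin{proof}[Proof of Theorem \ref{t1}]
By Lemma \ref{l41} and \eqref{graph}, each $M_t$ is an entire graph. By
Lemma \ref{l31}, the bounded function $z=v^{-1/2}-2^{-1/2}$ satisfies
$Lz\ge0$. Let $\beta\ge0$ be a convex nonincreasing $C^2$ function on
$[0,\infty)$ with $z\ge\beta(r)$ at $t=0$. Then
$$L\beta(r)=\beta'Lr-\beta''|\n r|^2\le0.$$
Apply the maximum principle to $z-\beta(r)+\ep r$, which is positive
outside a compact set, and let $\ep\to0$. We obtain $z\ge\beta(r)$ at
all times.

For any $R$ we may take $\beta=c(R^2-r)_+^3$ with $c>0$ small. Hence
$z>0$, that is, $v<2$. Moreover,
$$\frac{2-v}z=\sqrt{2v}\,\big(\sqrt2+\sqrt v\big)\in[3,6]
\qquad\text{for }1\le v<2.$$
Under the growth hypothesis we may thus take
$\beta=(6C_0)^{-1}(1+r)^{-a}$, and then
$2-v\ge3z\ge(2C_0)^{-1}(1+r)^{-a}$.
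\end{proof}

\section{Curvature estimates}

This section uses neither Theorem \ref{t1} nor Lemma \ref{l41}. Let
$r\ge0$ be any smooth function for which $D_R$ is compact and
\begin{equation}\label{r}
|Lr|\le C(n),\qquad|\n r|^2\le C(n)r.
\end{equation}
Let $h\ge1$ be a smooth function on an open set $\V\subset\Gr$ with
\begin{equation}\label{h}
\Hess(h)\ge3hg+\tfrac32h^{-1}dh\otimes dh,
\end{equation}
and put $\tilde h=h\circ\gamma$.

\begin{thm}\label{t2}
Suppose $\gamma(D_R)\subset\V$. Then for $0<t\le T$ and $0\le\theta<1$,
$$\sup_{\ol M_{t,\theta R}}|B|^2\le
C(n)(1-\theta^2)^{-2}(t^{-1}+R^{-2})
\sup_{s\in[0,t]}\sup_{\ol M_{s,R}}\tilde h^2.$$
\end{thm}

On $D'=\{r<R^2,\ t>0\}$ define the weight
$$\rho=\frac\mu\eta,\qquad\text{where}\quad
\mu=(t^{-1}+R^{-2})^{1/2},\quad\eta=1-\frac r{R^2}.$$
Its reciprocal extends continuously to $D_R$ and vanishes off $D'$. We
have
$$\n\rho=\frac{\mu\n r}{R^2\eta^2},\qquad
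L\rho=-\frac1{2t^2\mu\eta}+\frac{\mu Lr}{R^2\eta^2}
-\frac{2\mu|\n r|^2}{R^4\eta^3}.$$
Since $t^{-1/2},R^{-1}\le\mu$ and $\eta\le1$, \eqref{r} gives
\begin{equation}\label{rho}
|\n\rho|\le C(n)\rho^2,\qquad|L\rho|\le C(n)\rho^3.
\end{equation}

\begin{lem}\label{l51}
If $u$ satisfies \eqref{super} and $0<\delta\le u\le1$ on $D_R$, then
$|B|\le C(n)\delta^{-2}\rho$ on $D'$.
\end{lem}

\begin{proof}
Put $\kappa=\delta/4$ and $\Phi=u-\kappa(2+u^2)$. Then
$\kappa\le\Phi\le1$, $|\n\Phi|\le|\n u|$, and
$u(1-2\kappa u)\ge\Phi+\kappa$. Hence
$$L\Phi=(1-2\kappa u)Lu+2\kappa|\n u|^2
\ge\tfrac32|B|^2(\Phi+\kappa)+2\kappa|\n\Phi|^2.$$
By the product rule and \eqref{rho}, with constants $C=C(n)$,
\begin{align*}
L(\rho\Phi)&\ge\tfrac32|B|^2\rho(\Phi+\kappa)
+2\kappa\rho|\n\Phi|^2-C\rho^2|\n\Phi|-C\rho^3\\
&\ge\tfrac32|B|^2\rho(\Phi+\kappa)-C\kappa^{-1}\rho^3.
\end{align*}
Let $K$ be the maximum of $|B|/(\rho\Phi)$ on $D_R$. We may assume $K>0$,
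so that it is attained in $D'$. At that point $\rho\Phi-K^{-1}|B|$ takes
its minimum value $0$, and by \eqref{B}
$$L(\rho\Phi)\le K^{-1}L|B|\le\tfrac32|B|^2\rho\Phi.$$
The two inequalities give $|B|\le C\rho/\kappa$ at that point. Thus
$K\le C\kappa^{-2}$, and $|B|\le K\rho\Phi\le C\kappa^{-2}\rho$ on $D'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We may take $T=t$. Condition \eqref{h} is equivalent to
$\Hess(h^{-1/2})\le-\frac32h^{-1/2}g$. By \eqref{G}, the function
$u=\tilde h^{-1/2}\le1$ therefore satisfies \eqref{super}. Apply Lemma
\ref{l51} with $\delta^{-2}=\sup_{D_R}\tilde h$, and note that
$\eta\ge1-\theta^2$ on $\ol M_{t,\theta R}$.
\end{proof}

\begin{rem}
The statement of Lemma \ref{l51} is essentially \cite[Lemma 4.1]{W2}.
It is proved there, as Theorem \ref{t2} is in \cite{X-Y2}, by the
computation of \cite{E-H2}. Subtracting a small constant in the
denominator is an idea of Caffarelli--Nirenberg--Spruck \cite{C-N-S},
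used in all three papers.
\end{rem}

Taking instead the function $u$ of Lemma \ref{l31}, with $\delta$ equal
to
$$u_0=2^{-1/2}-\tfrac7{10}>0,$$
we obtain the estimate for graphs.

\begin{cor}
If $w\ge\frac12$ on $D_R$, then for $0<t\le T$ and $0\le\theta<1$,
$$\sup_{\ol M_{t,\theta R}}|B|^2\le
C(n)(1-\theta^2)^{-2}(t^{-1}+R^{-2}).$$
\end{cor}

For $r=|x|^2$ this is \cite[Corollary 5.1]{X-Y2} without the factor
$\sup(2-\Delta_f)^{-3}$. Bounds which do not degenerate at slope $2$
also appear in \cite{Q-X}.

For the derivatives of $B$ we use Bernstein's classical linear
combination, weighted by $\rho$.

\begin{thm}\label{t3}
Under the hypotheses of Theorem \ref{t2}, for every $l\ge0$,
$$\sup_{\ol M_{t,\theta R}}|\n^lB|^2\le
c_l\,(1-\theta^2)^{-2l-2}(t^{-1}+R^{-2})^{l+1},$$
where $c_l$ depends only on $l$, $n$ and
$\sup_{s\in[0,t]}\sup_{\ol M_{s,R}}\tilde h$.
\end{thm}

\begin{proof}
Take $T=t$. We must bound $E_l=\rho^{-2l-2}|\n^lB|^2$, which is
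continuous on $D_R$ and vanishes off $D'$. The proof of Theorem \ref{t2}
bounds $E_0$. Let $l\ge1$ and suppose $E_0,\dots,E_{l-1}$ have been
bounded. For $j\le l$, \eqref{dB} and \eqref{rho} give
\begin{align*}
\rho^{-2}LE_j&\le-2E_{j+1}+C\sqrt{E_jE_{j+1}}+CE_j
+C\sum_{a+b+c=j}\sqrt{E_aE_bE_cE_j}\\
&\le-E_{j+1}+C_1(1+E_j),
\end{align*}
since at most one of $a,b,c$ equals $l$. Hence
$E=E_l+(C_1+1)E_{l-1}$ satisfies
$$\rho^{-2}LE\le-E_l+C_2.$$
At a positive maximum of $E$ we have $LE\ge0$, so $E_l\le C_2$ there.
Thus $E_l\le\max E\le C_2+(C_1+1)\max E_{l-1}$ on $D_R$.
\end{proof}

\section{The Gauss image at infinity}

It remains to prove Lemma \ref{l41}. In \cite[Lemma 4.1]{X-Y2} the
maximum principle is applied to $\tilde h\,(R^2-r)_+^2$, and in the
application $\tilde h$ is finite only for $v<2$. This presupposes that
$v$ does not reach $2$ on $\{r=R^2\}$. Some argument is needed here.
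Otherwise the same reasoning, applied to $z^{-2}$, would show that every
solution $z$ of the heat equation on $\R$ with initial value $1$ stays
positive, contrary to Tychonoff's example.

If $|B|$ is bounded, the lemma is immediate. Indeed $|Lw|\le C$ by
\eqref{G}, so by the maximum principle $\inf_Mw$ decreases at rate at
most $C$. Starting from $w\ge\frac12$ we keep $w>\frac{49}{100}$ for a
fixed time. On that interval the comparison of Section 4 with $\beta=0$
gives $w\ge\frac12$ again, and we repeat.

In general we combine Lemma \ref{l51} with pseudolocality, in the spirit
of \cite{C-Y} and \cite{S-T}. Given an affine $n$-plane $P$ through $q$,
let $C_d(q)$ be the product of the open balls of radius $d$ about $q$ in
$P$ and in its normal space. A graph in $C_d(q)$ means a graph over the
whole of the first ball.

\begin{pro}[{\cite[Theorem 1.5]{I-N-S}}]\label{ps}
Given $\Lambda,\ell>0$, there are $\sigma,\tau>0$, depending only on
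$n,m,\Lambda,\ell$, with the following property. Let $M_t$, $s\le t<s'$,
be a smooth mean curvature flow of embedded $n$-submanifolds of
$\R^{n+m}$ with area ratios at most $\Lambda$. Suppose $q\in M_s$ and
$M_s\cap C_d(q)$ is a graph with Lipschitz constant less than $\sigma$.
Then, as long as $t-s<\tau^2d^2$, the set $M_t\cap C_{\tau d}(q)$ is a
graph with Lipschitz constant less than $\ell$.
\end{pro}

\begin{proof}[Proof of Lemma \ref{l41}]
First we check that Proposition \ref{ps} applies to our flow. Let
$\Psi=(4\pi(t'-t))^{-n/2}e^{-|F-q|^2/4(t'-t)}$ for $t<t'$. By the
monotonicity formula (\cite{H}, \cite[Chapter 4]{E}),
$\int_{M_t}\phi\Psi$ is nonincreasing whenever $\phi\ge0$ has compact
support and $L\phi\le0$. Take $\phi=(1-c(|F|^2+2nt))_+^3$ and let
$c\downarrow0$. Since $M_0$ has volume element $\Delta_{f_0}dx<2\,dx$,
$$\int_{M_t}\Psi\le\int_{M_0}\Psi<2.$$
Letting $t\uparrow t'$ shows that $M_{t'}$ has no double points. Taking
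$t'-t$ to be the square of a given radius bounds the area ratios by some
$\Lambda(n)$.

Suppose that $Z=\{w\le\frac{49}{100}\}$ is not empty. For a small
$\ep>0$ choose $(p_0,t_0)$ minimizing the proper function
$\sqrt t+\ep|x|$ on $Z$. Then $t_0>0$. Translate and rescale
parabolically so that $F(p_0,t_0)=0$ and $t_0=1$. The hypotheses are
unchanged, and by the triangle inequality
$$\sqrt t+\ep|x|\ge1\qquad\text{on }Z.$$
All constants below depend only on $n$ and $m$, and $\ep$ is chosen
last.

Put $r=|x|^2+2nt$, $R^2=16(n+1)$ and $s=(1-2\ep R)^2\ge\frac12$. The set
$\{r\le R^2,\ t\le s\}$ misses $Z$, so on it $u=\sqrt w-\frac7{10}$ is
positive and satisfies \eqref{super}. Since $u\ge u_0$ at $t=0$ and
$Lr\ge0$, the maximum principle gives $u\ge u_0(1-r/R^2)$ there. Apply
Lemma \ref{l51} on $\{r\le R^2/2,\ t\le s\}$ with $\delta=u_0/2$.
Together with \eqref{graph}, it shows that $M_s\cap\{|x|<2\}$ is the
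graph of a map $f$ with
\begin{equation}\label{C2}
u\ge u_0/2,\qquad|Df|+|D^2f|\le C(n).
\end{equation}

By \eqref{dist} there is $q\in M_s$ with $|q|\le\sqrt{2n(1-s)}<1$. Let
$P$ be the tangent plane of $M_s$ at $q$. Fix $\ell$ so small that
$u\ge u_0/4$ on every plane which is an oriented $\ell$-Lipschitz graph
over a plane with $u\ge u_0/2$. Let $\sigma,\tau$ be given by
Proposition \ref{ps}. By \eqref{C2} there is $d=d(n,m)>0$ for which
$M_s\cap C_d(q)$ is a graph with Lipschitz constant less than $\sigma$.

Now take $\ep$ so small that $2n(1-s)<\tau^2d^2$. Then
$M_t\cap C_{\tau d}(q)$ is an $\ell$-Lipschitz graph for $s\le t<1$. By
continuity these graphs carry the orientation of $P$, so $u\ge u_0/4$ on
them. Since $F(p_0,1)=0$ lies in the open set $C_{\tau d}(q)$, letting
$t\uparrow1$ gives $u(p_0,1)\ge u_0/4$. This contradicts
$(p_0,1)\in Z$.
\end{proof}

\end{document}
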